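\documentclass[10pt,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rek}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Proj}{\mathcal{P}}
\newcommand{\Ql}{\mathcal{Q}^\lambda}
\newcommand{\Aone}{\mathcal{A}_1^0}
\newcommand{\Atwo}{\mathcal{A}_2^0}
\newcommand{\Bz}{\mathcal{B}^0}
\newcommand{\Kz}{\mathcal{K}^0}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nega}{neg}
\DeclareMathOperator{\pos}{pos}
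\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Growing modes of nonmonotone equilibria]{A Sharp Lower Bound for the Number of Growing Modes of Nonmonotone Vlasov-Maxwell Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study periodic equilibria of the $1\frac12$-dimensional relativistic Vlasov-Maxwell system that need not be monotone in the particle energy. We bound the number of purely growing modes from below by a relative Morse index. This extends Ben-Artzi's instability criterion and removes all of its nondegeneracy hypotheses. For inhomogeneous equilibria we determine the contribution of the translation mode through the sign of an explicit effective mass, and we construct equilibria whose instability is detected only by this sign. We then prove that the index bound is optimal, and that no criterion based on the underlying Schr\"odinger operators can be both necessary and sufficient. The index bound also holds for cylindrically symmetric plasmas in $\R^3$.
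\end{abstract}

\maketitle

\section{Introduction}

\subsection{The relativistic Vlasov-Maxwell system}
A plasma of ions ($+$) and electrons ($-$) in which collisions are negligible obeys the relativistic Vlasov-Maxwell (RVM) system. With all physical constants equal to $1$, it reads
\begin{equation}\label{rvm}
\begin{gathered}
\p_tf^\pm+\hat v\cdot\nabla_xf^\pm\pm\big(\mathbf E+\mathbf E^{ext}+\hat v\times(\mathbf B+\mathbf B^{ext})\big)\cdot\nabla_vf^\pm=0,\\
\p_t\mathbf E=\nabla\times\mathbf B-\mathbf j,\qquad \nabla\cdot\mathbf E=\rho,\qquad
\p_t\mathbf B=-\nabla\times\mathbf E,\qquad\nabla\cdot\mathbf B=0.
\end{gathered}
\end{equation}
Here $\jp v=\sqrt{1+|v|^2}$, $\hat v=v/\jp v$, $\rho=\int(f^+-f^-)\,dv$ and $\mathbf j=\int\hat v(f^+-f^-)\,dv$.

For equilibria that decrease with the particle energy, Lin and Strauss \cite{LS1,LS2} showed that the growing modes are counted exactly by the negative eigenvalues of one operator in the spatial variable. Hamiltonian treatments of this case are due to Lin \cite{L3} and, for pinches, to Holmer and Zhang \cite{HZ}. Without monotonicity, this approach has produced sufficient conditions for one growing mode. Such a condition was outlined in \cite[\S9]{LS2} and proved by Ben-Artzi, first for purely magnetic equilibria \cite{BA1} and then for general periodic ones \cite{BA2}. Ben-Artzi and Holding \cite{BH} treated unbounded domains. These theorems require certain operators to be invertible.

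The present paper determines what the operators of \cite{BA2} can say about instability. We prove a lower bound for the number of growing modes with no invertibility assumption, and we show by construction that it is optimal. On the physical side, we identify a further quantity that enters the count for an inhomogeneous plasma: its effective mass under translation. This is positive for monotone equilibria, but it can be negative in general.

Several ideas come from earlier work. Continuation in the growth rate goes back to Lin \cite{L1}, and the selfadjoint reduction in \S\ref{s:reform} is that of \cite{LS2,BA1,BA2}. The index theory of \S\ref{s:fa} is standard for strongly indefinite forms \cite{Ab,FPR}. Our treatment of the translation mode is modeled on Lin's moving kernel formula for solitary waves \cite{L2}, and negative masses are familiar in the physics of phase space holes \cite{Du}. The sensitivity of Penrose's dispersion function \cite{Pe} to small velocity scales, which we exploit in \S\ref{s:opt}, was used in \cite{HM,LZ}. Analyses of small waves related to \S\ref{s:neg} can be found in \cite{LS1,GL,BGHP}.

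\subsection{The $1\frac12$ Dimensional Case}
Until \S\ref{s:3d} we take $x\in\T=\R/P\mathbb Z$, $v\in\R^2$, $\mathbf E=(E_1,E_2,0)$ and $\mathbf B=(0,0,B)$. A constant background charge $n_0$ takes the place of the external fields, so that
\begin{equation}\label{rvm15}
\begin{gathered}
\p_tf^\pm+\hat v_1\p_xf^\pm\pm(E_1+\hat v_2B)\p_{v_1}f^\pm\pm(E_2-\hat v_1B)\p_{v_2}f^\pm=0,\\
\p_tE_1=-j_1,\qquad\p_tE_2+\p_xB=-j_2,\qquad\p_tB=-\p_xE_2,\qquad\p_xE_1=n_0+\rho.
\end{gathered}
\end{equation}
An \emph{equilibrium} is a steady solution with $E_1^0=-\p_x\phi^0$, $E_2^0=0$, $B^0=\p_x\psi^0$, where $\phi^0,\psi^0\in C^2(\T)$, and with nonnegative integrable densities
\[
f^{0,\pm}=\mu^\pm(e^\pm,p^\pm),\qquad e^\pm=\jp v\pm\phi^0(x),\qquad p^\pm=v_2\pm\psi^0(x).
\]
It is \emph{homogeneous} if $\phi^0$ and $\psi^0$ are constant. As in \cite{BA2}, we assume that $\mu^\pm\in C^1$ and
\begin{equation}\label{weight}
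|\mu_e^\pm|+|\mu_p^\pm|\le w^\pm:=c(1+|e^\pm|)^{-\alpha},\qquad\alpha>2.
\end{equation}
The sign of $\mu_e^\pm$ is arbitrary.

\begin{defi}
A \emph{mode} with exponent $\la$ is a distributional solution $e^{\la t}(f^\pm,E_1,E_2,B)$ of the linearization of \eqref{rvm15}, with $f^\pm\in L^1(\T\times\R^2)$ and $E_1,E_2,B\in L^2(\T)$. The \emph{number of purely growing modes} $N\in[0,\infty]$ is the sum over $\la>0$ of the dimensions of the spaces of modes. The equilibrium is \emph{spectrally unstable} if $N\geq1$.
\end{defi}

\subsection{Main Results}\label{s:main}
Let
\[
D^\pm=\hat v_1\p_x\pm(E_1^0+\hat v_2B^0)\p_{v_1}\mp\hat v_1B^0\p_{v_2},
\]
and let $\Proj^\pm$ denote the time average along the trajectories of $D^\pm$. We write $D$ and $\Proj$ for the componentwise action on pairs $g=(g^+,g^-)$, identify a single function $g$ with $(g,g)$, and set
\[
[g,h]=\sum_\pm\iint\mu_e^\pm g^\pm h^\pm\,dv\,dx.
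\]
The criterion of \cite{BA2} involves the number $l^0=P^{-1}[\hat v_1,\Proj\hat v_1]$ and the operators
\begin{align*}
\Aone h&=-\p_x^2h-\sum_\pm\int\mu_e^\pm(h-\Proj^\pm h)\,dv,\\
\Atwo h&=-\p_x^2h-\sum_\pm\int\hat v_2\big(\mu_p^\pm h+\mu_e^\pm\Proj^\pm(\hat v_2h)\big)\,dv,\\
\Bz h&=\sum_\pm\int\big(\mu_p^\pm h+\mu_e^\pm\Proj^\pm(\hat v_2h)\big)\,dv,
\end{align*}
where $\Aone$ acts on functions of mean zero. When it is invertible, put $\Kz=\Atwo+(\Bz)^*(\Aone)^{-1}\Bz$. We use $\nega$ and $\pos$ for the numbers of negative and positive directions of an operator, a form or a real number. Then \cite[Theorem 1]{BA2} states that $N\ge1$ if $\Aone$ is invertible, $l^0\ne0$ and
\begin{equation}\label{old}
\nega(\Kz)>\nega(\Aone)+\nega(-l^0).
\end{equation}

We work instead with the quadratic form
\begin{equation}\label{S}
S(\phi,\psi)=\int_0^P\big(-\phi_x^2+\psi_x^2+\omega\psi^2\big)\,dx+[g-\Proj g,g-\Proj g],\qquad g=\phi-\hat v_2\psi,
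\end{equation}
where $\omega=-\sum_\pm\int\hat v_2\,\p_{v_2}f^{0,\pm}\,dv$. Since $\p_{v_2}f^{0,\pm}=\hat v_2\mu_e^\pm+\mu_p^\pm$ has zero integral in $v$, for periodic $\phi$ we have
\[
S(\phi,\psi)=-\jp{\Aone\phi,\phi}+2\jp{\Bz\psi,\phi}+\jp{\Atwo\psi,\psi}.
\]
We show in Lemma \ref{l:l0} that $l^0\le0$ for every equilibrium, so the last term of \eqref{old} always vanishes. Moreover, $l^0=0$ only when all particles are trapped, and then $x-\Proj x$ makes sense. Let $H^1_0$ be the space of mean zero functions in $H^1(\T)$. We consider $S$ on $X\times H^1(\T)$, where
\[
X=H_0^1\quad\text{if }l^0\neq0,\qquad X=H_0^1\oplus\R x\quad\text{if }l^0=0.
\]
Let $z$ be the dimension of the null space of $S$. Let $\iota\in\mathbb Z$ be its Morse index relative to $X$, that is, the number of its negative directions in excess of $X$ (Definition \ref{d:ind}). Both are always finite. If $l^0\ne0$ and $\Aone$ is invertible, then
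\begin{equation}\label{iota}
\iota=\nega(\Kz)-\nega(\Aone),\qquad z=\dim\ker\Kz.
\end{equation}

\begin{thm}\label{t:1}
Every equilibrium satisfying \eqref{weight} has
\[
N\ge\max\{0,\ \iota,\ -\iota-z\}.
\]
\end{thm}

This contains the criterion \eqref{old}. It also covers electrostatic waves, for which $\Aone$ is never invertible because it annihilates $\p_x\phi^0$.

More generally, translation of an inhomogeneous equilibrium produces a null vector of $S$. To decide how it counts, let $\eta^\pm=\pm(v_1-\Proj^\pm v_1)$ and define the \emph{effective mass}
\begin{equation}\label{mass}
\mass=\int_0^P|B^0|^2\,dx-[\eta,\eta]-\frac{[\hat v_1,\eta]^2}{Pl^0}.
\end{equation}
The last term is omitted when $l^0=0$.

\begin{thm}\label{t:2}
Let the equilibrium be inhomogeneous, with $\alpha>5/2$, and suppose that $l^0\ne0$ or $n_0=0$. Then $\mass$ is finite, $z\ge1$, and
\[
N\ge\max\{\iota+\nega(\mass),\ -\iota-z+\pos(\mass)\}.
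\]
In particular, if $z=1$ and $\mass\ne0$, then $N\ge|\iota+\nega(\mass)|$.
\end{thm}

For monotone equilibria the count is exact \cite{LS2,L3}, and one would like an exact criterion in general. One might at least expect the electric and magnetic negative directions in \eqref{iota} to add up once complex exponents are admitted. The next theorem rules out both possibilities. Put $J=\diag(-1,1)$.

\begin{thm}\label{t:3}
Let $P>0$, $L\in\mathbb N$, and let $G$ be any real symmetric $2\times2$ matrix. There are two homogeneous equilibria, smooth and compactly supported in $v$, that have the same operators $\Aone,\Atwo,\Bz$ and the same number $l^0<0$, with
\[
\begin{pmatrix}-\Aone&\Bz\\(\Bz)^*&\Atwo\end{pmatrix}=-J\p_x^2+G\qquad\text{on functions of mean zero},
\]
and that have the following properties.
\begin{enumerate}[(a)]
\item The first has $N=\max\{0,\iota,-\iota-z\}$, and it has no nonzero mode with $\operatorname{Re}\la>0$ and $\operatorname{Im}\la\ne0$.
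\item The second has $N\ge L$.
\end{enumerate}
\end{thm}

For example, take $P=2\pi$ and $G=\diag(n_1^2+\frac12,-n_2^2-\frac12)$ with integers $n_1,n_2\geq0$. The first equilibrium has $\nega(\Aone)=2n_1$, $\nega(\Kz)=2n_2$ and exactly $2|n_1-n_2|$ growing modes.

\begin{rek}
Theorem 2 of \cite{BA2} (we refer to the arXiv version of April 2011) asserts that ``$>$'' in \eqref{old} may be replaced by ``$\ne$'' if $\Atwo$ is also invertible. This needs correction. Take $P=2\pi$ and $G=\left(\begin{smallmatrix}2&1\\1&0\end{smallmatrix}\right)$. At wave number $k\ge1$ the symbols of $\Aone$, $\Atwo$ and $\Kz$ are $k^2-2$, $k^2$ and $(k^2-1)^2/(k^2-2)$. On constants, $\Atwo=\Kz=\omega>0$. Thus $\Aone$ and $\Atwo$ are invertible and $\nega(\Kz)=0\ne2=\nega(\Aone)$. However $\iota=-2$ and $z=2$, so the equilibrium of Theorem \ref{t:3}(a) has no growing mode. By Theorem \ref{t:1} the assertion is true if $\Kz$ is invertible. That hypothesis fails for inhomogeneous equilibria, and for them Theorem \ref{t:2} is the substitute.
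\end{rek}

The effective mass detects instabilities that the eigenvalue counts miss.

\begin{thm}\label{t:4}
There are smooth, inhomogeneous, purely magnetic equilibria with
\[
\Aone>0,\qquad\Atwo\ge0,\qquad\Bz=0,\qquad l^0<0,\qquad z=1,\qquad\mass<0.
\]
They are spectrally unstable, although every term in \eqref{old} is zero.
\end{thm}

Theorem \ref{t:3} establishes the optimality of Theorem \ref{t:1} by means of homogeneous equilibria. We do not prove a corresponding statement for Theorem \ref{t:2}.

The plan of the paper is as follows. In \S\ref{s:fa} we define the index and prove a counting principle, and in \S\ref{s:reform} we reduce the search for modes to a family of symmetric forms. Theorems \ref{t:1} and \ref{t:2} are proved in \S\ref{s:small}, Theorem \ref{t:3} in \S\ref{s:opt}, and Theorem \ref{t:4} in \S\ref{s:neg}. In \S\ref{s:3d} we extend Theorem \ref{t:1} to the three-dimensional setting of \cite{BH}.

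\section{Functional Analytic Tools}\label{s:fa}
Let $H=H_-\oplus H_+$ be an orthogonal sum of real Hilbert spaces. For a bounded symmetric bilinear form $m$ we write $m(u)=m(u,u)$, and $z(m)$ for the dimension of its null space. We call $m$ \emph{admissible} if
\[
m(u_-+u_+)=-a_-(u_-)+a_+(u_+)+k(u_-+u_+),\qquad u_\pm\in H_\pm,
\]
where $a_\pm$ are coercive and $k$ is given by a compact operator. A \emph{core} for $m$ is a closed subspace $U\subset H_-$, of finite codimension in $H_-$, on which $-m$ is coercive. Cores exist because $k$ is compact.

Let $U^m=\{u\in H:m(u,U)=0\}$. By the Lax-Milgram lemma, $H=U\oplus U^m$. Let $\pi$ be the projection onto $U^m$ along $U$, and define the Schur complement
\[
m_U(y)=m(\pi y)=\max_{u\in U}m(y+u),\qquad y\in U^\perp.
\]
The space $U^\perp\cap H_-$ is finite-dimensional, so $y\mapsto m(y,\cdot)|_U$ is compact on $U^\perp$, and hence so is $\pi-I$. It follows that $m_U$ is the sum of a coercive form and a compact one. In particular $\nega(m_U)=\nega(m|_{U^m})$ and $z(m_U)=z(m)$ are finite.

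\begin{defi}\label{d:ind}
The Morse index of $m$ relative to $H_-$ is $\ind(m)=\nega(m_U)-\dim(H_-/U)$.
\end{defi}

\begin{lemma}\label{l:ind}
Let $m$ be admissible.
\begin{enumerate}[(i)]
\item $\ind(m)$ does not depend on the core.
\item If $T$ is bounded and invertible and $T-I$ has finite rank, then $m\circ T$ is admissible, with the same index and nullity as $m$.
\item If $m'$ is admissible and sufficiently close to $m$ in norm, then
\[
\ind(m)\le\ind(m')\le\ind(m)+z(m).
\]
\item If $-m$ is coercive on $H_-$ and $m$ is coercive on $H_+$, then $\ind(m)=z(m)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The intersection of two cores is a core, so it suffices to compare cores $V\subset U$. Then $V^m=(U\cap V^m)\oplus U^m$, and the sum is $m$-orthogonal. The first summand has dimension $\dim(U/V)$, and $m$ is negative definite on it.

(ii) The form $m\circ T-m$ has finite rank. Choose a core $U\subset\ker(T-I)$. It is a core for both forms, and $T$ maps $U^{m\circ T}$ onto $U^m$.

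(iii) A core $U$ for $m$ is also a core for $m'$, and $m'_U$ is close to $m_U$. The form $m_U$ is negative definite on a subspace of dimension $\nega(m_U)$ and coercive on a subspace of codimension $\nega(m_U)+z(m)$. Both properties persist for $m'_U$.

(iv) Take $U=H_-$ and note that $m_U\ge m$ on $H_+$.
\end{proof}

\begin{prop}[Counting principle]\label{p:count}
Let $m_\la$, $0<\la<\infty$, be a norm continuous family of admissible forms with $\ind(m_\la)=z(m_\la)=0$ for large $\la$. Suppose that $m_\la\circ T_\la$ converges in norm to an admissible form $m_*$ as $\la\to0$, where each $T_\la$ is as in Lemma \ref{l:ind}(ii). Then
\[
\sum_{\la>0}z(m_\la)\ge\max\{\ind(m_*),\ -\ind(m_*)-z(m_*)\}.
\]
\end{prop}

\begin{proof}
We may assume that the sum is finite. By Lemma \ref{l:ind}(iii), $\ind(m_\la)$ is locally constant away from the finitely many points where $z(m_\la)>0$. At such a point both one-sided limits lie in an interval of length $z(m_\la)$. The sum is therefore at least $|\ind(m_\la)|$ for small $\la$. By parts (ii) and (iii), $\ind(m_\la)$ then lies between $\ind(m_*)$ and $\ind(m_*)+z(m_*)$.
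\end{proof}

\section{Reduction to a Family of Forms}\label{s:reform}

\subsection{The Particle Trajectories}
Let $\LL=L^2(w^+dx\,dv)\oplus L^2(w^-dx\,dv)$. The flow of $D^\pm$ preserves $e^\pm$, $p^\pm$ and Lebesgue measure, so $D$ is skew-adjoint on $\LL$. By the ergodic theorem, $\Proj$ is the orthogonal projection onto $\ker D$. Put
\[
\Ql=\la(\la+D)^{-1},\qquad\mathcal Q^0=\Proj,\qquad\mathcal Q^\infty=I.
\]
By the spectral theorem these are contractions that depend strongly continuously on $\la\in[0,\infty]$. They commute with $D$, and $D\Ql=\la(I-\Ql)$ for $0<\la<\infty$.

Let $R$ be the reflection $v_1\mapsto-v_1$; the words \emph{even} and \emph{odd} refer to $R$. We have $RD=-DR$, so $\Proj$ preserves parity. Multiplication by $\mu_e^\pm/w^\pm$ is bounded and commutes with $R$ and with the flow. Hence $[\cdot,\cdot]$ is bounded on $\LL$, and with respect to this bracket $D$ is antisymmetric, $\Proj$ and $R\Ql$ are symmetric, and even functions are orthogonal to odd ones. For $h$ in the domain of $D$ and $g\in\LL$ we obtain
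\begin{equation}\label{ibp}
[Dh,(I-\Ql)g]=[Dh,g]+\la[h,(I-\Ql)g].
\end{equation}
The term $[Dh,g]$ vanishes if $h$ and $g$ have the same parity.

Put $V_p^\pm(x)=\pm\phi^0(x)+\jp{p\mp\psi^0(x)}$. A particle with invariants $e,p$ satisfies $e\ge V^\pm_p(x)$, with equality exactly when $v_1=0$. We call it \emph{passing} if $e>\max V_p^\pm$ and \emph{trapped} if $e<\max V_p^\pm$. The remaining points of phase space form a null set.

\begin{lemma}\label{l:l0}
We have $l^0\le0$, with equality if and only if both $f^{0,\pm}$ vanish on their passing sets. On the trapped sets, $\Proj v_1=0$ and $\hat v_1=D\xi$ for a bounded even function $\xi$.
\end{lemma}

\begin{proof}
Let $x_*(p)$ be the smallest maximum point of $V_p^\pm$ in $[0,P]$. A trapped particle never reaches this point, so we may take for $\xi$ the representative of $x-x_*(p)$ in $(0,P)$. Along its trajectory, $\hat v_1$ and $v_1=(e\mp\phi^0(x))\hat v_1$ are time derivatives of bounded functions. Their averages therefore vanish.

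For a passing particle, $\Proj^\pm\hat v_1=\operatorname{sgn}(v_1)P/T(e,p)$, where
\[
T(e,p)=\int_0^P\Big(1-\frac{\jp{p\mp\psi^0}^2}{(e\mp\phi^0)^2}\Big)^{-1/2}dx
\]
is strictly decreasing in $e$. Fix $(x,v_2)$. Then $p$ is fixed and $e$ increases with $|v_1|$. So $\Proj^\pm\hat v_1$ is a bounded nondecreasing function of $v_1$, which is strictly increasing on the passing range. Since $\hat v_1\mu_e^\pm=\p_{v_1}f^{0,\pm}$, a Stieltjes integration by parts gives
\[
Pl^0=\sum_\pm\iint\p_{v_1}f^{0,\pm}\,\Proj^\pm\hat v_1\,dv\,dx
=-\sum_\pm\iiint f^{0,\pm}\,d_{v_1}(\Proj^\pm\hat v_1)\,dv_2\,dx\le0.
\]
The last expression is negative if $f^{0,\pm}>0$ at some passing point. Otherwise the middle expression is zero.
\end{proof}

When $l^0=0$, the functions $\mu_e^\pm$ vanish on the passing sets, and we restrict $\LL$ to the trapped sets. The function $x-\Proj x$ in \eqref{S} then means $\xi-\Proj\xi$.

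\subsection{The Forms $m_\la$}
Let $H=H_0^1\times H^1(\T)\times\R$, with $H_-=\{(\phi,0,b)\}$ and $H_+=\{(0,\psi,0)\}$. To $u=(\phi,\psi,b)$ we attach the even function $g=\phi-\hat v_2\psi$ and the odd function $\beta=b\hat v_1$. For $0\le\la<\infty$ define
\begin{equation}\label{m}
m_\la(u,\tilde u)=\int_0^P\big(-\phi_x\tilde\phi_x+\psi_x\tilde\psi_x+(\la^2+\omega)\psi\tilde\psi-\la^2b\tilde b\big)\,dx
+\big[\tilde g+\tilde\beta,\ g-\Ql(g-\beta)\big].
\end{equation}
The bracket equals $[\tilde g,g]-[\tilde g-\tilde\beta,R\Ql(g-\beta)]$, so $m_\la$ is symmetric. It is the form of the matrix operator $\mathcal M^\la$ of \cite{BA2}.

\begin{lemma}\label{l:mode}
$N\ge\sum_{\la>0}z(m_\la)$.
\end{lemma}

\begin{proof}
Given $\la>0$ and $u\in H$, put
\begin{equation}\label{mode}
E_1=-\phi_x-\la b,\quad E_2=-\la\psi,\quad B=\psi_x,\quad
f^\pm=\pm\big(\mu_e^\pm\phi+\mu_p^\pm\psi-\mu_e^\pm\Ql(g-\beta)\big).
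\end{equation}
The fields determine $u$, and $f^\pm\in L^1$ by \eqref{weight}. Faraday's law holds. Because $\mu_e^\pm$ and $\mu_p^\pm$ are invariant under the flow,
\[
(\la+D^\pm)f^\pm=\mp\mu_e^\pm\hat v_1E_1\pm\mu_p^\pm\hat v_1B\mp(\mu_e^\pm\hat v_2+\mu_p^\pm)E_2,
\]
which is the linearized Vlasov equation. Its right side is the $v$-divergence of the integrable field $\mp(E_1+\hat v_2B,E_2-\hat v_1B)f^{0,\pm}$. Integration in $v$ therefore gives $\la\rho+\p_xj_1=0$.

Using $\mu_e^\pm\phi+\mu_p^\pm\psi=\mu_e^\pm g+\psi\,\p_{v_2}f^{0,\pm}$, we find
\begin{equation}\label{weak}
m_\la(u,\tilde u)=\jp{\phi_{xx}+\rho,\tilde\phi}+\jp{\la^2\psi-\psi_{xx}-j_2,\tilde\psi}+\jp{j_1-\la^2b,\tilde b}.
\end{equation}
Let $u$ be a null vector. Since $\rho$ has mean zero, the first term gives Gauss' law. The second gives $\la E_2+\p_xB=-j_2$. The third says that $\la E_1+j_1$ has mean zero. Its derivative is $\la\rho+\p_xj_1=0$, so it vanishes. Thus \eqref{mode} is a mode.
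\end{proof}

\section{Large and Small Growth Rates}\label{s:small}

\begin{lemma}\label{l:large}
The forms $m_\la$ are admissible and norm continuous for $0\le\la<\infty$. For large $\la$ we have $\ind(m_\la)=z(m_\la)=0$.
\end{lemma}

\begin{proof}
By Rellich's theorem and the bound $\sup_x\int w^\pm dv<\infty$, the maps $u\mapsto g$ and $u\mapsto\beta$ are compact from $H$ to $\LL$. This gives admissibility. Strong convergence of contractions is uniform on compact sets, so the map $u\mapsto\Ql(g-\beta)$ is norm continuous in $\la\in[0,\infty]$. This gives continuity. It also shows that, as $\la\to\infty$,
\[
m_\la(\phi,0,b)=-\|\phi_x\|_{L^2}^2-P\la^2b^2+b^2[\hat v_1,\hat v_1]+o(1)\big(\|\phi_x\|_{L^2}^2+b^2\big).
\]
Finally, $m_\la(0,\psi,0)\ge\|\psi_x\|_{L^2}^2+(\la^2-C)\|\psi\|_{L^2}^2$. Apply Lemma \ref{l:ind}(iv).
\end{proof}

The same compactness shows that $S$ is admissible on $X\oplus H^1(\T)$, so $\iota=\ind(S)$ and $z=z(S)$ are defined. To verify \eqref{iota}, take for $U$ the positive spectral subspace of $\Aone$ in $H^1_0$. Then $U^S$ consists of the pairs $(\phi_-+(\Aone)^{-1}\Bz\psi,\psi)$ with $\phi_-$ in the negative eigenspace of $\Aone$. On such a pair $S$ equals $-\jp{\Aone\phi_-,\phi_-}+\jp{\Kz\psi,\psi}$, and \eqref{iota} follows.

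\begin{proof}[Proof of Theorem \ref{t:1}]
By Proposition \ref{p:count} and Lemmas \ref{l:mode} and \ref{l:large}, it suffices to find $T_\la$ such that $m_\la\circ T_\la$ tends to a form $m_*$ of index $\iota$ and nullity $z$.

If $l^0<0$, take $T_\la=I$. By parity, the limit is
\[
m_*(u)=m_0(u)=S(\phi,\psi)+Pl^0b^2.
\]
Adjoining the $b$-axis to a core for $S$ gives a core for $m_*$ with the same codimension and the same Schur complement.

If $l^0=0$, take $T_\la(\phi,\psi,b)=(\phi,\psi,b/\la)$. The odd function attached to $T_\la u$ is $\beta=\la^{-1}bD\xi$, and $\Ql\beta=b(I-\Ql)\xi$. By \eqref{ibp}, the bracket in $m_\la(T_\la u)$ is
\[
\big[g+\la^{-1}bD\xi,\ (I-\Ql)(g+b\xi)\big]=\big[g+b\xi,\ (I-\Ql)(g+b\xi)\big].
\]
Also $\int(\phi_x^2+b^2)\,dx=\int(\phi_x+b)^2dx$. By compactness, $m_\la\circ T_\la$ converges in norm to $m_*(u)=S(\phi+bx,\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
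\emph{Step 1: the function $\eta$.} Along a trajectory, $\jp v$ and $v_2$ change by bounded amounts. Hence $v_1^2=\jp v^2-v_2^2-1$ changes by at most $C\jp v$, and so
\[
|\eta|^2\le C\min\{\jp v,\ \jp v^2/v_1^2\}.
\]
The integral of the right side over $r\le\jp v\le2r$ is $O(r^{5/2})$. As $\alpha>5/2$, we get $\eta\in\LL$, and $\mass$ is finite. Put $u_0=(\p_x\phi^0,\p_x\psi^0,0)\neq0$, and let $g_0$ be the even function attached to it. Then $\eta$ is odd, $\Proj\eta=0$, and $D\eta=E_1^0+\hat v_2B^0=-g_0$.

\emph{Step 2: expansion at the translation mode.} Differentiate the steady Maxwell equations, using $\p_xf^{0,\pm}=\pm(\mu_e^\pm\p_x\phi^0+\mu_p^\pm\p_x\psi^0)$. Computing as in \eqref{weak}, we see that the terms of $m_\la(u_0,u)$ that contain neither $\la^2$ nor $\Ql$ add up to zero. Since $-\Ql g_0=\la(I-\Ql)\eta$, what remains is
\begin{equation}\label{trans}
m_\la(u_0,u)=\la^2\int_0^PB^0\psi\,dx+\la\big[g+b\hat v_1,(I-\Ql)\eta\big].
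\end{equation}
Now $(I-\Ql)\eta\to\eta$ as $\la\to0$. Taking $u=u_0$ and using \eqref{ibp}, we obtain
\begin{equation}\label{diag}
\la^{-2}m_\la(u_0)=\|B^0\|_{L^2}^2-[\eta,(I-\Ql)\eta]\longrightarrow\mass_0:=\|B^0\|_{L^2}^2-[\eta,\eta].
\end{equation}
Let $T_\la$ and $m_*$ be as in the previous proof, and put $\gamma=[\hat v_1,\eta]$. We claim that
\begin{equation}\label{cross}
\la^{-1}m_\la(u_0,T_\la u)\longrightarrow\gamma b,\qquad\text{uniformly for }\|u\|_H\le1.
\end{equation}
If $l^0<0$, this follows from \eqref{trans} and $[g,\eta]=0$. If $l^0=0$, then $\eta^\pm=\pm v_1$, and the steady Gauss law gives
\[
\gamma=\sum_\pm\pm\iint v_1\p_{v_1}f^{0,\pm}\,dv\,dx=-\int_0^P\rho^0\,dx=Pn_0=0.
\]
By \eqref{ibp}, the coefficient of $b$ on the left of \eqref{cross} is then $\la^{-1}[D\xi,(I-\Ql)\eta]=[\xi,(I-\Ql)\eta]$. This tends to $[\xi,\eta]=0$, which proves the claim. Since $T_\la u_0=u_0$, the claim shows that $u_0$ is a null vector of $m_*$. So $z\ge1$.

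\emph{Step 3: rescaling.} Choose a bounded linear functional $s=s(u)$, independent of $b$, with $s(u_0)=1$. Put $T'_\la u=T_\la(u-su_0)+\la^{-1}su_0$. By \eqref{diag} and \eqref{cross}, $m_\la\circ T'_\la$ converges in norm to
\[
m_*(u)+2\gamma bs+\mass_0s^2.
\]
If $l^0=0$ this is $m_*+\mass s^2$. If $l^0<0$ it becomes $m_*+\mass s^2$ under the substitution $b\mapsto b-\gamma s/(Pl^0)$, which is allowed by Lemma \ref{l:ind}(ii). The splitting $H=\ker s\oplus\R u_0$ is orthogonal for both $m_*$ and $m_*+\mass s^2$. The two forms agree on $\ker s$, and at $u_0$ they take the values $0$ and $\mass$. Using a core contained in $\ker s$, we conclude that
\[
\ind(m_*+\mass s^2)=\iota+\nega(\mass),\qquad z(m_*+\mass s^2)=z-\nega(\mass)-\pos(\mass).
\]
Proposition \ref{p:count} and Lemma \ref{l:mode} finish the proof.
\end{proof}

\section{Optimality of the Count}\label{s:opt}
To prove Theorem \ref{t:3} we superpose distributions that live on widely separated velocity scales. Each scale moves the dispersion matrix along one side of a prescribed polygon. We write $\mathsf E=\diag(0,1)$, and $k$ ranges over $\frac{2\pi}P\{1,2,\dots\}$.

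\subsection{The Dispersion Matrix}
Let $f(v)\geq0$ be nonzero, smooth, compactly supported and even in $v_1$. It is a smooth function of $p=v_2$ and $v_1^2=e^2-1-p^2$. Hence $f^{0,\pm}=f/2$ is an equilibrium with $\phi^0=\psi^0=n_0=0$. We use the coordinates $y=\hat v_1\in(-1,1)$ and $p$, and set
\[
q=p/\jp p,\qquad F_i(y)=\int q^if\,dp\qquad(i=0,1,2).
\]
Since $\hat v_2=q\sqrt{1-y^2}$ and $dv=\jp v(1-y^2)^{-1}dy\,dp$, we have
\begin{equation}\label{omegas}
-l^0=\int f\,\p_{v_1}\hat v_1\,dv=\int F_0\,dy,\qquad
\omega=\int f\,\p_{v_2}\hat v_2\,dv=\int\Big(\frac{F_0}{1-y^2}-F_2\Big)dy.
\end{equation}
Both numbers are positive.

Let $\operatorname{Re}\la>0$ and expand a mode in a Fourier series. The spatial means of the fields satisfy $\la B=(\la^2-l^0)E_1=(\la^2+\omega)E_2=0$. So they vanish, and so do the spatial means of $f^\pm$. At wave number $\pm k$ the fields have the form \eqref{mode} with $b=0$, and the Vlasov equation forces the formula for $f^\pm$ given there. On $e^{\pm ikx}$ the operator $I-\Ql$ is multiplication by $y/(y\mp i\sigma)$, where $\sigma=\la/k$. Moreover $\sum_\pm y\mu_e^\pm\,dv=\p_yf\,dy\,dp$. By \eqref{weak}, the modes at each of the wave numbers $\pm k$ correspond bijectively to the null vectors of
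\[
\Gamma_k(\sigma)=k^2(J+\sigma^2\mathsf E)+\omega\mathsf E+\mathcal CW_f(\sigma),
\]
where
\[
\mathcal CW(\sigma)=\int_\R\frac{W(y)}{y-i\sigma}\,dy,\qquad
W_f=\begin{pmatrix}F_0'&-\sqrt{1-y^2}\,F_1'\\-\sqrt{1-y^2}\,F_1'&(1-y^2)F_2'\end{pmatrix}.
\]
As $W_f$ is real and odd, $\Gamma_k(-\sigma)=\Gamma_k(\sigma)$ and $\Gamma_k(\bar\sigma)=\overline{\Gamma_k(\sigma)}$. The limit $\Gamma_k(0)$ is the symbol of $S$. On constants, $\Atwo=\omega$ and $\Bz=0$.

\begin{lemma}\label{l:real}
Let $0=G_0,G_1,\dots,G_n=G$ be real symmetric matrices, and put $\Delta_j=G_j-G_{j-1}$. For every small $\ep>0$ there is an $f$ as above, supported in $|y|\le2/3$, such that for $\operatorname{Re}\sigma>0$
\begin{equation}\label{model}
\Gamma_k(\sigma)=k^2(J+\sigma^2\mathsf E)+\sum_{j=1}^nt_j\Delta_j+O\big(\sqrt\ep\,\min\{1,|\sigma|/\ep\}\big),\qquad t_j=\frac{\ep^j}{\ep^j+\sigma}.
\end{equation}
The error is independent of $k$. The numbers $l^0$ and $\omega$ depend on $\ep$, but not on $n$ or the $G_j$.
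\end{lemma}

\begin{proof}
For $\operatorname{Re}\sigma\ne0$ we have $|\mathcal CW(\sigma)|\le C\|\widehat W\|_{L^1}\le C\|W\|_{H^1(\R)}$. If $W$ vanishes on $|y|<1/4$, then $\mathcal CW$ is holomorphic in $|\sigma|<1/4$, and Schwarz's lemma gives
\begin{equation}\label{rem}
|\mathcal CW(\sigma)-\mathcal CW(0)|\le C\|W\|_{H^1}\min\{1,|\sigma|\}.
\end{equation}
In that case we call $\mathcal CW$ a \emph{remainder} of size $\|W\|_{H^1}$. By residues,
\[
h_a(y)=\frac{ay}{\pi(a^2+y^2)}\qquad\text{satisfies}\qquad\mathcal Ch_a(\sigma)=\frac a{a+\sigma}\qquad(a>0,\ \operatorname{Re}\sigma>0).
\]

Fix $\chi_0,\chi_1,\chi_2\in C_c^\infty(-1,1)$ with $\int q^i\chi_j\,dp=\delta_{ij}$. Fix a smooth even cutoff $\vartheta$ that equals $1$ on $|y|\le1/4$ and is supported in $|y|\le1/2$. Given a symmetric matrix $Y$ and $0<a<1/2$, solve $W_f=\vartheta h_aY$ for $F_0,F_1,F_2$ by integrating from $y=-1$. The right side is odd, so the $F_i$ are even and supported in $|y|\le1/2$. They are $O(|Y|a|\log a|)$. Now add to $F_0$, and then to $F_2$, a multiple of a fixed even bump supported in $1/4\le|y|\le1/2$, so that both $y$-integrals in \eqref{omegas} vanish. Put $f_{Y,a}=\sum_iF_i(y)\chi_i(p)$. This function is linear in $Y$ and is $O(|Y|a|\log a|)$. Since $\|(1-\vartheta)h_a\|_{H^1}=O(a)$,
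\[
\mathcal CW_{f_{Y,a}}(\sigma)=\frac a{a+\sigma}\,Y+\text{a remainder of size }O(|Y|a|\log a|).
\]

Fix a product $f_*\ge0$ of smooth even cutoffs in $y$ and in $p$ that equals $1$ on $\{|y|\le1/2,\ |p|\le1\}$ and is supported in $|y|\le2/3$. Then $\mathcal CW_{f_*}$ is a remainder. Take
\[
f=\sqrt\ep\,f_*+f_{Y,\ep}+\sum_{j=1}^nf_{\Delta_j,\ep^j}.
\]
Only the first term contributes to $l^0$ and $\omega$. The condition $\omega\mathsf E+\mathcal CW_f(0)=G$ is a linear equation of the form $(I+O(\ep|\log\ep|))Y=O(\sqrt\ep)$. We let $Y=O(\sqrt\ep)$ be its solution. The first term of $f$ dominates the others on their supports, so $f\ge0$. The error in \eqref{model} equals $(t_1-1)Y+r(\sigma)-r(0)$, where $r$ is a remainder of size $O(\sqrt\ep)$. It obeys the stated bound by \eqref{rem}.
\end{proof}

\subsection{Proof of Theorem \ref{t:3}}
Every equilibrium of Lemma \ref{l:real} has $\Gamma_k(0)=k^2J+G$. Hence its operators and its number $l^0$ depend only on $G$ and $\ep$. Using the high Fourier modes of $\phi$ as a core, we get
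\[
\iota=2\sum_k\big(\nega(k^2J+G)-1\big),\qquad-\iota-z=2\sum_k\big(\pos(k^2J+G)-1\big).
\]
All the matrices $k^2J+G$ have the same trace. Considering its three possible signs, we find
\begin{equation}\label{target}
\max\{0,\iota,-\iota-z\}=2\,\#\{k:\det(k^2J+G)>0\}.
\end{equation}
We choose one polygon for (a) and another for (b), and use the same small $\ep$ for both.

\emph{Step 1: the polygon for (a).} The traceless real symmetric matrices form a plane, and every nonzero element of it has negative determinant. Let $Z$ be the discrete subset of this plane formed by the points $-k^2J$. Choose a traceless $G_{n-1}\notin Z\cup\{G\}$ close to the traceless part of $G$. Join $0$ to $G_{n-1}$ by a path in the plane that avoids $Z$, and subdivide it finely. This gives $n\ge2$ and vertices $G_j$ such that
\begin{equation}\label{sides}
k^2J+G_{j-1}+t\Delta_j\ \text{ is invertible for all $k$, all $1\le j<n$ and all complex $|t|\le1$}.
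\end{equation}
For the last side put $\Theta_k(t)=k^2J+G_{n-1}+t\Delta_n$. Let $\mathbb D=\{|t-\frac12|<\frac12\}$, which is the conformal image of $\operatorname{Re}\sigma>0$ under $t_n$. We claim:
\begin{enumerate}[(A)]
\item if $\det(k^2J+G)>0$, then $\det\Theta_k$ has exactly one zero in $\overline{\mathbb D}$, which is simple and lies in $(0,1)$;
\item otherwise, $|\Theta_k(t)^{-1}|\le C_k/|1-t|$ on $\mathbb D$.
\end{enumerate}
If $\tr G\ne0$, then $\Delta_n$ is definite. So $\det\Theta_k$ is a real quadratic with positive leading coefficient that is negative at $t=0$. It has one negative and one positive root, and the latter is less than $1$ exactly when $\det\Theta_k(1)>0$. This gives (A) and, by Cramer's rule, (B). If $\tr G=0$, only case (B) occurs, and $\Delta_n$ is small and invertible. Then $\Theta_k(t)=k^2J+G+(t-1)\Delta_n$ is either invertible on $\overline{\mathbb D}$ or equal to $(t-1)\Delta_n$. The claim follows.

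\emph{Step 2: no zeros with $\operatorname{Re}\sigma>0$ and $|\sigma|\ge\sqrt\ep$.} Here every $t_j$ is $O(\sqrt\ep)$. Hence, uniformly in $k$,
\[
k^{-4}\det\Gamma_k(\sigma)=-(1+\sigma^2)+O\big(\sqrt\ep\,(1+|\sigma|^2)\big).
\]
Zeros can therefore occur only in the discs $|\sigma\mp i|<1/4$. By the support property of $f$, the matrix $\Gamma_k$ is holomorphic near the closures of these discs, and by evenness the estimate holds on all of them. By Rouch\'e's theorem each disc contains exactly one zero. The zeros are symmetric under $\sigma\mapsto-\bar\sigma$, so this zero is purely imaginary.

\emph{Step 3: the zeros with $\operatorname{Re}\sigma>0$ and $|\sigma|\le\sqrt\ep$.} Here $\Gamma_k=k^2(J+O(\ep))+O(1)$. This is invertible for $k$ beyond a bound independent of $\ep$, so only finitely many $k$ remain.

Suppose that $\ep^{j+1/2}\le|\sigma|\le\ep^{j-1/2}$ with $1\le j<n$. Then $t_i=1+O(\sqrt\ep)$ for $i<j$ and $t_i=O(\sqrt\ep)$ for $i>j$. So $\Gamma_k=k^2J+G_{j-1}+t_j\Delta_j+O(\sqrt\ep)$, which is invertible by \eqref{sides}.

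Suppose next that $|\sigma|\le\ep^{n-1/2}$. Since $|\sigma|=|1-t_n|\,|\ep^n+\sigma|$ and $n\geq2$, \eqref{model} gives
\[
|\Gamma_k(\sigma)-\Theta_k(t_n)|\le C|\sigma|/\ep^{n-1}\le2C\sqrt\ep\,|1-t_n|.
\]
In case (B), $\Gamma_k(\sigma)$ is therefore invertible. In case (A), it is invertible when $t_n$ lies outside a small fixed disc around the zero of $\det\Theta_k$. On that disc $|\sigma|$ is of order $\ep^n$, and Rouch\'e's theorem gives exactly one zero of $\det\Gamma_k$ there. This zero is simple, and it is real by conjugation symmetry. It yields one mode at each of the wave numbers $\pm k$. Together with \eqref{target}, this proves (a).

\emph{Step 4: the polygon for (b).} Let $k=2\pi/P$. Let $G_0,\dots,G_{L+1}$ alternate between $0$ and $2k^2I$, and put $G_{L+2}=G$. By \eqref{model},
\[
\Gamma_k(\ep^{j+1/2})=k^2J+G_j+O(\sqrt\ep),\qquad0\le j\le L+1.
\]
The determinants of the matrices $k^2J+G_j$ are alternately $-k^4$ and $3k^4$. So the real function $\det\Gamma_k$ has at least $L$ positive zeros. \qed

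\section{Equilibria of Negative Effective Mass}\label{s:neg}
We prove Theorem \ref{t:4} using magnetic waves of small amplitude. The sign of $\Atwo$ and the sign of $\mass$ turn out to be governed by two different moments of $\mu_e$ at $v_1=0$.

\subsection{The Equilibria}
We take $\mu^+=\mu^-=\mu$, smooth and even in $p$, such that
\begin{equation}\label{mu1}
\int\mu_e(\jp v,v_2)\,dv<0,\qquad k^2:=2\int\hat v_2\,\mu_p(\jp v,v_2)\,dv>0,
\end{equation}
\begin{equation}\label{mu2}
\kappa_1:=\int\mu_e(\jp p,p)\frac{|p|^{5/2}}{\jp p^2}\,dp<0,\qquad\kappa_2:=\int\mu_e(\jp p,p)\,|p|^{3/2}\,dp>0.
\end{equation}
To construct $\mu$, put $s=e^2-1-p^2$ and
\[
\mu(e,p)=F(s/\tau^2)\big(\chi(p)+\delta\,s\,a(p)\big).
\]
Here $F,\chi\ge0$ and $a$ are even functions in $C_c^\infty(\R)$. We take $F=1$ near $0$, $F'\le0$ on $[0,\infty)$, and $\chi=1$ on the support of $a$. Note that
\[
k^2=-2\int\hat v_2^2\mu_e\,dv-\omega_0,\qquad\omega_0:=2\int\mu\,\p_{v_2}\hat v_2\,dv>0.
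\]
For $\delta=0$ we have $\mu_e(\jp v,v_2)\le0$, the first term of $k^2$ is at least $c/\tau$, and $\omega_0=O(\tau)$. So \eqref{mu1} holds for small $\tau$. It persists, along with $\mu\ge0$, for small $\delta>0$. Finally, $\mu_e(\jp p,p)=2\delta\jp pa(p)$ and the two weights in \eqref{mu2} are linearly independent, so $a$ can be chosen at the outset to satisfy \eqref{mu2}.

With $\phi^0=n_0=0$, the reflection $v_2\mapsto-v_2$ exchanges the two species. This gives $\rho^0=0$, $\Bz=0$ and $[\hat v_1,\eta]=0$. The steady system reduces to
\[
\p_x^2\psi^0+j(\psi^0)=0,\qquad j(\psi)=2\int\hat v_2\,\mu(\jp v,v_2+\psi)\,dv.
\]
Since $j(0)=0$ and $j'(0)=k^2$, the origin is a center. The solution with $\psi^0(0)=\ep$ and $\p_x\psi^0(0)=0$ has period $P=2\pi/k_\ep$ with $k_\ep=k+O(\ep)$, and $\psi^0=\ep\cos k_\ep x+O(\ep^2)$ in $C^2$. We take $\ep>0$ small.

\subsection{The Averages}
By symmetry it suffices to consider the ions. Put $v_1=\sqrt\ep\,y$, so that $dv=\sqrt\ep\,dy\,dp$. Along a trajectory, $\dot x=\sqrt\ep\,y/e$, and $e$, $p$ and
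\begin{equation}\label{pend}
y^2+\frac{(\psi^0)^2-2p\psi^0}{\ep}=y^2-2p\cos k_\ep x+O(\ep)
\end{equation}
are constant. On the support of $\mu$ the momentum $p$ is bounded, so $y^2$ changes by a bounded amount. For large $|y|$ the particle is therefore passing. Its time average is the average in $x$ with density proportional to $1/|y|$, which is constant up to a factor $1+O(y^{-2})$. It follows that $l^0<0$, by Lemma \ref{l:l0}, and that
\begin{equation}\label{dom}
|y-\Proj y|\le\frac C{1+|y|},\qquad|\Proj h|\le\frac{C\|h\|_{H^1}}{1+y^2}\quad(h\in H_0^1).
\end{equation}
In particular,
\begin{equation}\label{smallP}
\iint|\mu_e|\,|\Proj h|^2\,dv\,dx\le C\sqrt\ep\,\|h\|_{H^1}^2\qquad(h\in H_0^1).
\end{equation}

In the angle $\theta=k_\ep x$, the function \eqref{pend} converges in $C^2$ to the pendulum energy $y^2-2p\cos\theta$. For almost every $(\theta,y,p)$ the pendulum orbit is a regular closed level curve, and there the averages converge to the pendulum averages $\Proj_p$. Scaling $y$ by $|p|^{1/2}$, and shifting $\theta$ by $\pi$ if $p<0$, shows that
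\[
\iint|\Proj_p\cos\theta|^2\,d\theta\,dy\qquad\text{and}\qquad\iint|y-\Proj_py|^2\,d\theta\,dy
\]
are positive constant multiples of $|p|^{1/2}$ and $|p|^{3/2}$ respectively. Also $e\to\jp p$. By \eqref{dom} and dominated convergence, there are $c_1,c_2>0$ such that
\begin{equation}\label{asym}
\Big[\frac pe\Proj\cos\theta,\frac pe\Proj\cos\theta\Big]=\ep^{1/2}\big(c_1\kappa_1+o(1)\big),\qquad
[\eta,\eta]=\ep^{3/2}\big(c_2\kappa_2+o(1)\big).
\end{equation}

\subsection{Proof of Theorem \ref{t:4}}
By \eqref{asym}, $\mass=O(\ep^2)-[\eta,\eta]<0$. For $h\in H_0^1$, \eqref{mu1} and \eqref{smallP} give
\[
\jp{\Aone h,h}=\|h_x\|_{L^2}^2-[h,h]+[\Proj h,\Proj h]\ge(1-C\sqrt\ep)\|h_x\|_{L^2}^2,
\]
so $\Aone>0$. Next,
\[
\jp{\Atwo h,h}=\int_0^P\big(h_x^2-j'(\psi^0)h^2\big)\,dx-[\Proj(\hat v_2h),\Proj(\hat v_2h)].
\]
Write $h=\bar h+h_0$ with $\bar h$ constant and $h_0\in H_0^1$. We have $\hat v_2=p/e+O(\ep)$, where $p/e$ is invariant under the flow. Moreover $\int\mu_e\,(p/e)^2dv$ differs by $O(\ep)$ from its constant value at $\ep=0$. Hence
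\[
\jp{\Atwo h,h}=P\omega_0\bar h^2+\int_0^P\big((\p_xh_0)^2-k_\ep^2h_0^2\big)\,dx-\Big[\frac pe\Proj h_0,\frac pe\Proj h_0\Big]+O(\ep)\|h\|_{H^1}^2.
\]
Let $h\ne0$ be orthogonal to $\sin\theta$. Then $h_0=r\cos\theta+h_1$, where $h_1$ contains only higher harmonics. By \eqref{smallP}, \eqref{asym} and $\kappa_1<0$,
\[
\jp{\Atwo h,h}\ge c\big(\bar h^2+\|h_1\|_{H^1}^2+\sqrt\ep\,r^2\big)-C\sqrt\ep\,|r|\,\|h_1\|_{H^1}>0.
\]
Thus $\Atwo$ is positive on a hyperplane. It also has the null vector $\p_x\psi^0$, by the proof of Theorem \ref{t:2}. Therefore $\Kz=\Atwo\ge0$, $\iota=0$ and $z=1$. Theorem \ref{t:2} gives $N\ge\nega(\mass)=1$. \qed

\section{The Cylindrically Symmetric Case}\label{s:3d}
We return to \eqref{rvm} with $x,v\in\R^3$ and cylindrical coordinates $(r,\theta,x_3)$. Let $\phi^0$ and $A^0_\theta\mathbf e_\theta$ be the total equilibrium potentials, external parts included. We assume that they are cylindrically symmetric, with locally Lipschitz gradients. Let
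\[
f^{0,\pm}=\mu^\pm\big(\jp v\pm\phi^0,\ r(v_\theta\pm A_\theta^0)\big)
\]
be integrable, vanish for $x$ outside a ball $\Omega$, and satisfy \eqref{weight} with $\mu^\pm\in C^1$ and $\alpha>3$.

Now $\LL$ consists of the cylindrically symmetric functions on the invariant sets $\{\mu_e^\pm\ne0\}$, and $R$ reverses $v_r$ and $v_3$. The equilibrium fields have no $\theta$-component, so $RD=-DR$. Hence $\Ql$, $\Proj$ and the bracket retain the properties listed before \eqref{ibp}.

Let $H$ be the space of cylindrically symmetric triples $u=(\phi,\bpsi,\mathbf b)$ in $\dot H^1(\R^3)\subset L^6$ with $\bpsi\parallel\mathbf e_\theta$, $\mathbf b\perp\mathbf e_\theta$ and $\nabla\cdot\mathbf b=0$. Let $H_-=\{\bpsi=0\}$. Put $g=\phi-\hat v\cdot\bpsi$, $\beta=\hat v\cdot\mathbf b$, $\omega=-\sum_\pm\int\hat v_\theta\p_{v_\theta}f^{0,\pm}dv$, and
\begin{align*}
m_\la(u)={}&\int\big(-|\nabla\phi|^2+|\nabla\bpsi|^2+(\la^2+\omega)|\bpsi|^2-|\nabla\mathbf b|^2-\la^2|\mathbf b|^2\big)\,dx\\
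&+\big[g+\beta,\ g-\Ql(g-\beta)\big].
\end{align*}
For $\la>0$ we require in addition that $\bpsi,\mathbf b\in L^2$.

\begin{thm}\label{t:5}
The form $m_0$ is admissible on $H$. The number of cylindrically symmetric purely growing modes with $f^\pm\in L^1$ and $\mathbf E,\mathbf B\in L^2$ is at least
\[
\max\{0,\ \ind(m_0),\ -\ind(m_0)-z(m_0)\}.
\]
\end{thm}

In $m_0$ the variable $\mathbf b$ decouples by parity. Denote the $\phi$ and $\mathbf b$ blocks by $-\Aone$ and $-\mathcal A_3^0$. If they are nondegenerate, the argument for \eqref{iota} gives $\ind(m_0)=\nega(\Kz)-\nega(\Aone)-\nega(\mathcal A_3^0)$. In \cite[Theorem 1.2]{BH}, one growing mode is obtained from the positivity of the corresponding count in the Lorenz gauge, under assumptions on the kernels. Theorem \ref{t:5} needs no such assumptions, allows either sign of the index, and counts the modes.

\begin{proof}
Let $u$ be a null vector of $m_\la$ with $\la>0$. Put $\mathbf A=\bpsi+\mathbf b$, $\mathbf E=-\nabla\phi-\la\mathbf A$, $\mathbf B=\nabla\times\mathbf A$ and
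\[
f^\pm=\pm\big(\mu_e^\pm\phi+\mu_p^\pm rA_\theta-\mu_e^\pm\Ql(g-\beta)\big).
\]
We have $\nabla_vf^{0,\pm}=\mu_e^\pm\hat v+\mu_p^\pm r\mathbf e_\theta$ and $r\mathbf e_\theta\cdot(\mathbf E+\hat v\times\mathbf B)=-(\la+D)(rA_\theta)$. So the linearized Vlasov equation holds, and with it $\la\rho+\nabla\cdot\mathbf j=0$. As in \eqref{weak},
\[
m_\la(u,\tilde u)=\jp{\Delta\phi+\rho,\tilde\phi}+\jp{(\la^2-\Delta)\mathbf A-\mathbf j,\ \tilde{\bpsi}-\tilde{\mathbf b}}.
\]
After averaging test functions over rotations, this says that $-\Delta\phi=\rho$ and that $(\la^2-\Delta)\mathbf A$ is the divergence free part of $\mathbf j\in L^2$. By the continuity equation that part is $\mathbf j-\la\nabla\phi$. Hence all of Maxwell's equations hold. The field $\mathbf E$ determines $u$, because $\nabla\cdot\mathbf A=0$.

It remains to count null vectors. The multiplier $\Lambda_\la=(-\Delta)^{1/2}(\la^2-\Delta)^{-1/2}$ is a selfadjoint contraction on $\dot H^1$, and for $\la>0$ it is an isomorphism onto $H^1$. It commutes with rotations, reflections and the divergence, so it preserves the constraints on $\bpsi$ and $\mathbf b$. It is strongly continuous in $\la\in[0,\infty]$, with $\Lambda_0=I$ and $\Lambda_\infty=0$. The restriction $\mathcal R:\dot H^1\to L^2(\Omega)$ is compact, so $\mathcal R\Lambda_\la=(\Lambda_\la\mathcal R^*)^*$ is compact and norm continuous on $[0,\infty]$. Consequently
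\[
m_\la(\phi,\Lambda_\la\bpsi,\Lambda_\la\mathbf b)=\int\big(-|\nabla\phi|^2+|\nabla\bpsi|^2-|\nabla\mathbf b|^2\big)\,dx+k_\la(u),
\]
where, as in Lemma \ref{l:large}, $k_\la$ is a compact form on $H$ that is norm continuous on $[0,\infty]$. Since $\Lambda_\infty=0$ and $\mathcal Q^\infty=I$, we have $k_\infty=0$. By Lemma \ref{l:ind}(iv), Proposition \ref{p:count} applies to this family with $T_\la=I$ and $m_*=m_0$.
\end{proof}

\end{document}
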